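# Resonance States with Partial Escape: An Explicit Semiclassical Limit and the Role of the Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic resonance states of a given decay rate have been conjectured to converge to a single measure fixed by the classical dynamics. We establish in which sense this holds for quantum maps with partial escape. For Anosov maps and all but countably many decay rates we give a conditionally invariant measure in closed form. We prove that, for every quantization, it describes the states that solve the resonance equation up to a small error. Between the natural and the inverse natural decay rate it also describes the individual exact resonance states under a vanishing random perturbation. Some such provision is necessary: two quantizations can have identical spectra and agree to all orders in Planck's constant, while their resonance states converge to arbitrarily prescribed conditionally invariant measures.

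---

*Introduction*—Quantum ergodicity states that almost all eigenstates of a closed, classically ergodic system become uniform on phase space [1,2]. The theorem uses only quantum-classical correspondence at fixed times. It therefore holds for every quantization of the classical system.

For scattering systems the corresponding problem is open. Nonnenmacher and Rubin showed that semiclassical limits of resonance states are conditionally invariant measures, and they asked which of these measures occur [3]. Explicit limits are known for the Walsh-quantized baker map [3,4]. The natural measure [5] and an interpolation between it and the inverse natural measure [6] have been compared with numerical data, and a local random vector model describes a randomized baker map [7].

The most complete proposal is due to Ketzmerick, Lorenz, and Schmidt [8], with an extension to left-right representations in Ref. [9]. For each decay rate they select an Ulam matrix by minimizing a Kullback-Leibler divergence, and they propose the resulting measure as the counterpart of quantum ergodicity. The measure is defined implicitly on a partition. Its convergence under refinement and its agreement with resonance states are supported numerically.

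Does classical dynamics determine the semiclassical limit of resonance states? In this Letter we give three rigorous answers for maps with partial escape.

1. Resonance states defined at finite accuracy have a limit that is the same for all quantizations. We give it in closed form, without a partition.
2. Exact resonance states have this limit for typical quantizations.
3. For suitable quantizations, exact resonance states have any prescribed conditionally invariant limit. Hence no selection criterion can hold with the generality of quantum ergodicity.

Complete proofs are in the Supplemental Material.

*Maps with partial escape*—Let $T$ be a smooth diffeomorphism of the two-torus that preserves the Lebesgue measure $m$. Let the reflectivity $R$ be Hölder continuous with $0<R\le1$.

We write $\mathrm{Op}$ for the Toeplitz quantization on $\mathbb C^N$, so that $\langle\psi|\mathrm{Op}(a)|\psi\rangle$ is the integral of $a$ against the Husimi function of $\psi$. Let $U$ be a unitary quantization of $T$. We use only that, for continuous $a,a'$ and $N\to\infty$ [2],

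$$
\begin{gathered}
\|\mathrm{Op}(a)\mathrm{Op}(a')-\mathrm{Op}(aa')\|\to0,\qquad N^{-1}\operatorname{tr}\mathrm{Op}(a)\to m(a),\\
\|U^\dagger \mathrm{Op}(a)U-\mathrm{Op}(a\circ T)\|\to0 .
\end{gathered}\tag{1}
$$

A *quantization* of the open system is any sequence of matrices $M$ with

$$\|M-U\,\mathrm{Op}(\sqrt R)\|\to0 .\tag{2}$$

For $R=1$ and ergodic $T$, quantum ergodicity holds for all unitary $M$ in this class.

A resonance state solves $M\psi=z\psi$ and has decay rate $\gamma(z)=-\ln|z|^2$. For a given $\gamma$ we define

$$V=\ln R+\gamma,\qquad S_0=0,\qquad S_{t+1}-S_t=V\circ T^t\quad(t\in\mathbb Z).\tag{3}$$

A probability measure $\mu$ is conditionally invariant with decay rate $\gamma$ if $\mu(e^V a\circ T)=\mu(a)$ for all $a$.

Let $\gamma_-$ and $\gamma_+$ be the smallest and largest mean of $-\ln R$ over invariant probability measures. We assume $\gamma_-<\gamma_+$. The Lebesgue mean is denoted by $\gamma_{\rm typ}$.

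*Measure for a given decay rate*—Let $T$ be Anosov, for example a weakly perturbed cat map. The function

$$\Lambda(s)=\lim_{n\to\infty}\frac1n\ln\int e^{sS_n}\,dm\tag{4}$$

is strictly convex, with $\Lambda(0)=0$ and $\Lambda'(0)=\gamma-\gamma_{\rm typ}$. Its slopes at $\pm\infty$ are $\gamma-\gamma_\mp$ [10]. For $\gamma\in(\gamma_-,\gamma_+)$ with $\gamma\ne\gamma_{\rm typ}$, it thus has exactly one further zero, $s=\pm\kappa$ with $\kappa>0$. Here and below the upper sign applies for $\gamma<\gamma_{\rm typ}$. Set

$$\mu_\kappa(a)=\lim_{t\to\pm\infty}\frac{\int a\circ T^t\,e^{\kappa S_t}\,dm}{\int e^{\kappa S_t}\,dm}.\tag{5}$$

This is the natural measure (upper sign) or the inverse natural measure (lower sign) for the reflectivity $R^\kappa$. The measure of this Letter is

$$\boxed{\;d\nu_\gamma=\frac{Z^{\kappa-1}\,d\mu_\kappa}{\mu_\kappa(Z^{\kappa-1})},\qquad Z=\sum_{t\in\mathbb Z}e^{S_t}.\;}\tag{6}$$

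It is conditionally invariant with decay rate $\gamma$, because $Z\circ T=e^{-V}Z$ and $\mu_\kappa(e^{\kappa V}a\circ T)=\mu_\kappa(a)$. At the natural and inverse natural decay rates, $\gamma_{\rm nat}$ and $\gamma_{\rm inv}$, one has $\kappa=1$ and recovers the two known measures. Between these rates $\kappa<1$, and outside them $\kappa>1$.

We call $\gamma\in(\gamma_-,\gamma_+)$ *regular* if $\gamma\neq\gamma_{\rm typ}$ and the sums of $V$ over periodic orbits do not all lie in a discrete subgroup of $\mathbb R$. All but countably many rates are regular. Indeed, for two periodic orbits with different mean absorption, the ratio of their sums is rational for only countably many $\gamma$.

*(i) Resonance states at finite accuracy*—Let $\Pi_\epsilon(z)$ project onto the right singular vectors of $1-M/z$ with singular value at most $\epsilon$. Its range contains every resonance state with eigenvalue $z$, and all of its vectors solve the resonance equation to accuracy $\epsilon$. Such vectors are known as pseudomodes [11]. For a closed system, $\Pi_\epsilon$ is the usual projector onto the eigenstates in a spectral window.

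**Theorem 1.** *Let $T$ be Anosov and let $\gamma=\gamma(z)$ be regular. Then Eq. (6) defines a probability measure. There is a constant $c_\gamma>0$ such that, for every quantization and every continuous $a$,*

$$\lim_{\epsilon\to0}\,\lim_{N\to\infty}\frac{\operatorname{tr}[\Pi_\epsilon(z)\,\mathrm{Op}(a)]}{N\epsilon^{2\kappa}}=c_\gamma\,\nu_\gamma(a).\tag{7}$$

Thus the range of $\Pi_\epsilon$ has dimension close to $c_\gamma N\epsilon^{2\kappa}$, and its mean Husimi function converges to $\nu_\gamma$. Almost all of its unit vectors have the same limit, since the variance of $\langle\mathrm{Op}(a)\rangle$ over the unit sphere is at most $\|a\|_\infty^2/\operatorname{tr}\Pi_\epsilon$.

Equation (6) has a simple interpretation, which we give for $\gamma<\gamma_{\rm typ}$. Along an orbit, a solution of the resonance equation has intensity $e^{S_t}$. An accurate normalizable solution needs a rare stretch on which this intensity builds up by a large factor $Y$. Such stretches occur with probability proportional to $Y^{-\kappa}$, and their end points are distributed according to $\mu_\kappa$. The resulting state has squared error $1/(YZ)$ and carries the fraction $1/Z$ of its norm at the end point. The condition $Y\ge1/(\epsilon^2Z)$ then gives the weight $\epsilon^{2\kappa}Z^{\kappa-1}$.

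The power law itself is familiar from Kesten's random recursions [12] and from diffusion in a random force field [13].

*(ii) Exact resonance states of typical quantizations*—Let $G$ have independent centered complex Gaussian entries of variance $1/N$.

**Theorem 2.** *Let $T$ be Anosov, $M$ any quantization, and $\gamma\in[\gamma_{\rm nat},\gamma_{\rm inv}]$ regular. Fix a continuous $a$ and $\zeta>0$. For each sufficiently small $\eta>0$ there are $\Delta,c>0$ such that the following holds for large $N$, with probability at least $1-e^{-cN}$. Every normalized resonance state $\psi$ of $M+\eta G$ with decay rate in $[\gamma-\Delta,\gamma+\Delta]$ satisfies*

$$|\langle\psi|\mathrm{Op}(a)|\psi\rangle-\nu_\gamma(a)|\le\zeta .\tag{8}$$

*As $N\to\infty$, this window contains a positive fraction of all resonances.*

Letting $\eta$ and $\Delta$ tend to zero slowly with $N$ gives a random quantization in the sense of Eq. (2). Its individual resonance states near $\gamma$ converge to $\nu_\gamma$.

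*(iii) Exact resonance states of arbitrary quantizations*—The next result needs no hyperbolicity. It applies to Anosov maps and also to the standard map with a continuous reflectivity.

**Theorem 3.** *Assume that the nonperiodic points of $T$ are dense, and let $\Gamma\subset(\gamma_-,\gamma_+)$ be a compact interval. For every quantization $M$ there is a quantization $\tilde M$ with the following properties.*

*(a) $\tilde M-M$ is the sum of a matrix of vanishing norm and rank at most $(\ln N)^3$, and a matrix of norm $O(N^{-\infty})$. The spectrum of $\tilde M$ is simple, and its decay rates become dense in $\Gamma$.*

*(b) For each $N$ and each eigenvalue $z$ of $\tilde M$ with $\gamma(z)\in\Gamma$, choose any conditionally invariant measure $\mu_z$ with decay rate $\gamma(z)$. Then there is $M'=\tilde M+O(N^{-\infty})$, with exactly the spectrum of $\tilde M$, whose normalized resonance states satisfy*

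$$\max_{z:\,\gamma(z)\in\Gamma}\big|\langle\psi_z|\mathrm{Op}(a)|\psi_z\rangle-\mu_z(a)\big|\to0\tag{9}$$

*for every continuous $a$.*

For partial escape and the class (2), this answers the question of Ref. [3]: all conditionally invariant measures with rates in $(\gamma_-,\gamma_+)$ occur.

As an example, let $T$ be Anosov. Take two periodic orbits with mean absorption below and above $\Gamma$, and a point $x$ heteroclinic from the first to the second. Then $Z(x)^{-1}\sum_te^{S_t(x)}\delta_{T^tx}$ is conditionally invariant for each $\gamma\in\Gamma$. So all resonance states in $\Gamma$, and hence all their averages, can concentrate on one orbit, and there are infinitely many such orbits to choose from. Any proposed family of limit measures, including that of Ref. [8], therefore fails for some quantization.

*Remarks*—Equation (6) can be evaluated from trajectories alone, which Ref. [8] names as desirable. One traces rays with reflectivity $R^\kappa$ and reweights them by $Z^{\kappa-1}$. Theorem 1 also covers long-lived states with $\gamma<\gamma_{\rm nat}$, for which Ref. [8] reports no limit measure.

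Theorems 1 and 3 are compatible because resonance states are not orthogonal. The states in Eq. (9) lie close to a subspace of dimension at most $(\ln N)^3$, which does not contribute to Eq. (7).

The results do not determine the exact resonance states of a specified unperturbed matrix such as $U\mathrm{Op}(\sqrt R)$. In Theorems 1 and 2 the limit $N\to\infty$ is taken first. There is thus no conflict with the numerical findings of Ref. [8], and we do not claim that $\nu_\gamma$ equals the measure selected there. Theorem 3 shows that a derivation of that selection criterion must use more than Eqs. (1) and (2).

*Outlook*—Theorems 1 and 2 leave out countably many decay rates. The important one is $\gamma_{\rm typ}$, where most resonances accumulate [14] and $\kappa$ tends to zero. Full escape and billiards also remain to be treated. Finally, one would like to follow $\Pi_\epsilon$ when $\epsilon$ is a negative power of $N$, since the build-up stretches then reach the Ehrenfest time.

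---

## Supplemental Material

Throughout, $K$ denotes finite constants that may change from line to line.

### S1. Reduction to a chain

For a point $x$ define on $\ell^2(\mathbb Z)$

$$W_x|t\rangle=e^{V(T^tx)/2}|t+1\rangle,\qquad H_x=(1-W_x)^\dagger(1-W_x).$$

Let $H_N=(1-M/z)^\dagger(1-M/z)$. We claim that for continuous $a$ and $f$,

$$N^{-1}\operatorname{tr}[\mathrm{Op}(a)f(H_N)]\to\int a(x)\,f(H_x)_{00}\,dm .\tag{S1}$$

By Eqs. (1) and (2), a word in $M/z$, its adjoint, and $\mathrm{Op}(a)$ equals $e^{-ik\arg z}U^k\mathrm{Op}(a')+o(1)$ for some $k$ and $a'$. The same word on the chain has the $00$ entry $\delta_{k0}\,a'(x)$. So we need $\operatorname{tr}U^k\mathrm{Op}(a')=o(N)$ for $k\ne0$.

If $g\cdot(g\circ T^k)=0$, then

$$\operatorname{tr}U^k\mathrm{Op}(a'g^2)=\operatorname{tr}\mathrm{Op}(g)U^k\mathrm{Op}(a'g)+o(N)=o(N).$$

Finitely many such $g^2$ form a partition of unity outside an arbitrarily small neighborhood of the fixed points of $T^k$. The remainder is small by the Cauchy-Schwarz inequality. This proves Eq. (S1) for polynomials, and hence for continuous $f$. By equicontinuity it is locally uniform in $z$.

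The density of states of an ergodic Jacobi matrix has no atoms [15]. Therefore Eq. (S1) extends to indicator functions of intervals. With $L=\epsilon^{-2}$ and $\rho_L(x)=\mathbf 1_{[0,1/L]}(H_x)_{00}$, Theorem 1 reduces to

$$L^\kappa\int a\,\rho_L\,dm\to c\,\mu_\kappa(aZ^{\kappa-1}),\qquad c>0,\tag{S2}$$

where the right-hand side must be shown to be finite.

Writing $\psi_t=e^{S_t/2}\phi_t$ gives

$$\langle\psi|H_x|\psi\rangle=\sum_t\frac{e^{S_t}}{b(T^tx)}\,|\phi_t-\phi_{t-1}|^2\tag{S3}$$

with $b=1$. The reflection $t\to-t$ gives the same expression for the map $T^{-1}$ and the function $-V\circ T^{-1}$, now with $b=e^{-V}$. It exchanges the two signs in Eq. (5) and leaves $Z$ unchanged. It thus suffices to treat the upper sign, with an arbitrary positive Hölder function $b$. Then $m(V)<0$, and $\Lambda<0$ on $(0,\kappa)$.

The positive matrix

$$C_{tt'}=e^{(S_t+S_{t'})/2}\sum_{j\le\min(t,t')}b(T^jx)\,e^{-S_j}\tag{S4}$$

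satisfies $H_xC=1$ entrywise. Put $Y=C_{00}$. Then $Y\ge\min b$ and $Y\circ T=b\circ T+e^VY$.

### S2. Large values of $Y$

We code $T$ by a Markov partition and call the symbols at times $t\le0$ the past. We use three standard facts [10].

* **(G1)** If $A$ depends on the past and $B$ on the remaining symbols, then $m(A\cap B)\le Km(A)m(B)$. A sum of the $V\circ T^t$ over a time interval, with bounded coefficients, is determined up to $O(1)$ by the symbols in that interval. For fixed real $s$, $\int e^{sS_n}dm$ equals $e^{n\Lambda(s)}$ up to bounded factors.
* **(G2)** One can write $V=\hat V+u\circ T-u$ with Hölder functions $u$ and $\hat V$, where $\hat V$ depends only on the past.
* **(G3)** The operator $\mathcal L_sa=\mathbb E_m[e^{s\hat V}a\circ T\,|\,\text{past}]$ acts on Hölder functions of the past, with spectral radius at most $e^{\Lambda(\operatorname{Re}s)}$. For real $s$, the eigenvalue $e^{\Lambda(s)}$ is simple and separated by a spectral gap. The spectrum of $\mathcal L_{\kappa+i\xi}$ contains $1$ only if all periodic sums of $\xi V$ lie in $2\pi\mathbb Z$.

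The following lemma is a version of the Kesten-Goldie theorem that keeps track of the point $x$. Related results for dependent coefficients are in Ref. [12], and the use of the Mellin transform goes back to Ref. [16].

**Lemma 1.** *There is $c>0$ such that $y^\kappa\int_{Y>y}a\,dm\to c\,\mu_\kappa(a)$ as $y\to\infty$, for all continuous $a$.*

*Proof.* By (G1), and Minkowski's inequality or subadditivity, $\int Y^sdm$ is finite for $0<s<\kappa$. It is infinite for $s>\kappa$, since the moments of the single terms of $Y$ are then unbounded.

Let $\hat S_j$ be the sums (3) for $\hat V$. Then

$$e^{-u}Y=\sum_{j\le0}e^{-\hat S_j}\,(be^{-u})\circ T^j .$$

Define $\hat Y$ by evaluating this expression with the future replaced by a fixed admissible continuation of the present symbol. The $j$th term changes by a factor $\exp O(\vartheta^{|j|})$ with $\vartheta<1$. Each term is at most $K\min(\hat Y,e^{K|j|})$, and hence at most $K\hat Y^{1-\alpha}e^{\alpha K|j|}$. For small $\alpha>0$ the changes therefore sum to $O(\hat Y^{1-\alpha})$. Together with the recursion for $Y$, this gives

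$$\ln\frac{Y}{e^u\hat Y}=O(\hat Y^{-\alpha}),\qquad \ln\frac{\hat Y\circ T}{e^{\hat V}\hat Y}=O(\hat Y^{-\alpha}).\tag{S5}$$

For Hölder functions $a$ of the past, let $F_s(a)=\int a\hat Y^sdm$. Invariance of $m$ gives $F_s(a)=F_s(\mathcal L_sa)+E_s(a)$, where

$$E_s(a)=\int a\circ T\,\big[(\hat Y\circ T)^s-(e^{\hat V}\hat Y)^s\big]\,dm .$$

By Eq. (S5), the functional $E_s$ is holomorphic for $\operatorname{Re}s<\kappa+\alpha$. For $0<\operatorname{Re}s<\kappa$ we have $F_s=E_s(1-\mathcal L_s)^{-1}$.

By (G3) and the regularity of $\gamma$, $F_s$ continues across the line $\operatorname{Re}s=\kappa$, except at $s=\kappa$. Since $\Lambda'(\kappa)>0$, its singular part there is $A\hat\mu(a)/(\kappa-s)$, where $\hat\mu$ is the leading eigenmeasure of $\mathcal L_\kappa$. The Laplace transform of a positive measure is singular at its abscissa of convergence (Landau's theorem [17]), so $A>0$. The Wiener-Ikehara theorem [17], applied for $a\ge0$, now yields

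$$y^\kappa\int_{\hat Y>y}a\,dm\to\frac A\kappa\,\hat\mu(a).$$

This extends to all continuous $a$, with $\hat\mu(a):=\hat\mu(\mathbb E_m[a|\text{past}])$. By Eq. (S5), replacing $\hat Y$ by $Y$ changes the limit to $(A/\kappa)\,\hat\mu(e^{\kappa u}a)$. Finally, inserting (G2) into Eq. (5) and using the spectral gap shows $\mu_\kappa\propto e^{\kappa u}\hat\mu$. ∎

### S3. Proof of Theorem 1

Let $Z_D=\sum_{|t|\le D}e^{S_t}$.

**Lemma 2.** *For every integer $p\ge1$,*

$$(C^p)_{00}=Z_D^{p-1}\,\big(Y+O_D(1)\big)^p+\mathcal R_{p,D},$$

*where $\mathcal R_{p,D}\ge0$. For all $v>0$,*

$$m\big((C^p)_{00}>v\big)\le K_p\,v^{-\kappa/p},\qquad m(\mathcal R_{p,D}>v)\le\theta_{p,D}\,v^{-\kappa/p},$$

*and $\theta_{p,D}\to0$ as $D\to\infty$.*

*Proof.* With $t_0=t_p=0$, Eq. (S4) gives

$$(C^p)_{00}=\sum_{t_1,\dots,t_{p-1}}\ \prod_{i=1}^p\ \sum_{j_i\le\min(t_{i-1},t_i)}b(T^{j_i}x)\,e^{S_{t_i}-S_{j_i}} .$$

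The paths with all $|t_i|\le D$ give the main term, and the others define $\mathcal R_{p,D}$.

For any path let $l=\min t_i$, $r=\max t_i$, and $d=r-l$. In the $i$th factor, the terms with $j_i\le l$ sum to $Y(T^lx)\,e^{S_{t_i}-S_l}$. In the other terms we use $b\le KY(T^lx)$. The product is then bounded by a sum, over $l\le j_i\le\min(t_{i-1},t_i)$, of terms $K\,Y(T^lx)^p\,w$, where

$$w=\exp\sum_{q=l}^{r-1}k_q\,V(T^qx),\qquad k_q=\#\{i:\ j_i\le q<t_i\}.$$

We have $k_q\le p-1$, because some $t_i$ equals $l$. We have $k_q\ge1$, because the closed path crosses every bond $(q,q+1)$ upward. Thus $\Lambda(k_q\kappa/p)<0$.

The sequence $k_q$ changes value at most $2p$ times. So (G1) gives $\int w^{\kappa/p}dm\le Ke^{-\beta d}$ for some $\beta>0$.

Up to bounded factors, $Y\circ T^l$ depends on the symbols up to time $l$, and $w$ on the later ones. Lemma 1 implies $m(Y>y)\le Ky^{-\kappa}$ for all $y>0$. Hence, by (G1),

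$$m\big((Y\circ T^l)^p\,w>v\big)\le Kv^{-\kappa/p}e^{-\beta d}.$$

There are at most $(2d+1)^{2p}$ terms with a given $d$. If a sum of terms exceeds $v$, one of them exceeds $\tfrac12v(2d+1)^{-2p-2}$. The union bound gives $v^{-\kappa/p}$ times a convergent series in $d$. For $\mathcal R_{p,D}$ only $d>D$ contributes. ∎

Almost surely $H_x$ has trivial kernel, since $e^{S_t/2}\to\infty$ as $t\to-\infty$. The vectors $C^p|0\rangle$ are square summable by Lemma 2, so they equal $H_x^{-p}|0\rangle$. Thus the spectral measure $\sigma_x$ of $H_x^{-1}$ in the state $|0\rangle$ has moments $(C^p)_{00}$, and $\rho_L=\sigma_x([L,\infty))$. We fix $\delta>0$ and split the integral in Eq. (S2) at $Y=\delta L$.

**The region $Y\le\delta L$.** Markov's inequality gives $\rho_L\le\min\{Y/L,\,(C^p)_{00}/L^p\}$. For $p>\kappa$, Lemma 2 yields

$$L^\kappa\int_{Y\le\delta L}\rho_L\,dm\le L^\kappa\int_0^\delta m\big((C^p)_{00}>vL^p\big)\,dv\le K\delta^{1-\kappa/p}.\tag{S6}$$

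Using $\rho_L\le1$ in place of $\rho_L\le\delta$, the same estimate gives $L^\kappa\int\rho_L\,dm\le K$.

**The region $Y>\delta L$.** Condition $m$ on this event. By Lemma 1, $(x,Y/L)$ converges in law to the product of $\mu_\kappa$ and a Pareto law with exponent $\kappa$ on $(\delta,\infty)$.

Lemma 2 with $p=2$ gives $\mu_\kappa(Z_D>v)\le Kv^{-\kappa/2}$, uniformly in $D$. So $Z$ is finite $\mu_\kappa$-almost everywhere.

Let $o(1)$ denote convergence in conditional probability as first $L\to\infty$ and then $D\to\infty$. Under the probability measure $\lambda\,\sigma_x(d\lambda)/Y$, the variable $\tau=\lambda/Y$ has the moments

$$\langle\tau\rangle=\frac{(C^2)_{00}}{Y^2}=Z_D+o(1),\qquad\langle\tau^2\rangle=\frac{(C^3)_{00}}{Y^3}=Z_D^2+o(1).$$

Hence $\tau$ concentrates at $Z_D\ge1$. Now

$$\rho_L=\big\langle\tau^{-1}\mathbf 1(\tau\ge L/Y)\big\rangle .$$

The averaged function is bounded by the tight variable $Y/L$. Its jump is harmless, because $\ln(Y/L)$ has a bounded limiting density and is independent of $x$ in the limit. Therefore $\rho_L=Z_D^{-1}\mathbf 1(Y\ge L/Z_D)+o(1)$. Since $\rho_L$ and $Z_D^{-1}$ are at most $1$, Lemma 1 gives

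$$\lim_{L\to\infty}L^\kappa\int_{Y>\delta L}a\,\rho_L\,dm=c\int a\,Z^{-1}\min(Z,1/\delta)^\kappa\,d\mu_\kappa .\tag{S7}$$

For $a=1$ the left-hand side is bounded uniformly in $\delta$. By monotone convergence, $0<\mu_\kappa(Z^{\kappa-1})<\infty$. Letting $\delta\to0$ in Eqs. (S6) and (S7) proves Eq. (S2). ∎

### S4. Proof of Theorem 2

We start from the Kac-Rice, or partial Schur, formula for a Gaussian perturbation, which is also the basis of the eigenvector results in Ref. [18]. The expected density of eigenpairs $(z,\psi)$ of $M+\eta G$, with $\|\psi\|=1$, is proportional to

$$e^{-N\|(M-z)\psi\|^2/\eta^2}\;\mathbb E\,|\det(B_\psi+\eta G')|^2 .\tag{S8}$$

Here $B_\psi$ and $G'$ are the compressions of $M-z$ and $G$ to $\psi^\perp$. The first factor is the Gaussian density of $\eta G\psi$ at $(z-M)\psi$. The second is the mean Jacobian, with $G'$ independent of $G\psi$.

**The determinant.** Bring $B_\psi$ to diagonal form by its singular value decomposition and expand in the principal minors of $G'$. These are orthogonal, and a minor of size $k$ has mean square $k!/N^k$. Hence

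$$\mathbb E\,|\det(B_\psi+\eta G')|^2=\int_0^\infty e^{-t}\det\big(B_\psi^\dagger B_\psi+t\eta^2/N\big)\,dt .$$

The singular values of $B_\psi$ interlace those of $M-z$ with a shift of at most two. For $t\ge1$, the determinant therefore varies with $\psi$ by a factor of at most $K_\eta N^2$. By monotonicity, the range $t<1$ contributes at most a constant times the range $1\le t\le2$.

So, given $z$, the law of $\psi$ is at most $K_\eta N^2$ times the probability law on the unit sphere with density proportional to

$$\exp\big(-N\langle\psi|H_N|\psi\rangle/\eta_z^2\big),\qquad\eta_z=\eta/|z| .\tag{S9}$$

**The classical average.** For $\omega>0$ let $I_a(\omega)=\int a\,[(H_x+\omega)^{-1}]_{00}\,dm$. With $n_a(E)=\int a\,\rho_{1/E}\,dm$,

$$I_a(\omega)=\int_0^\infty\frac{n_a(E)}{(E+\omega)^2}\,dE .$$

By Theorem 1, $n_a(E)=E^\kappa\,[c_\gamma\nu_\gamma(a)+o(1)]$ as $E\to0$. Here $\kappa\le1$, so as $\omega\to0$,

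$$I_1(\omega)\to\infty,\qquad I_a(\omega)/I_1(\omega)\to\nu_\gamma(a).$$

The equation $\eta_z^2I_1(\omega)=1$ thus has a unique root $\omega>0$, which tends to zero with $\eta$. For small $\eta$, the ratio $I_a/I_1$ at this root is within $\zeta/4$ of $\nu_\gamma(a)$. The root and the ratio are continuous in the decay rate. So the ratio stays within $\zeta/2$ of $\nu_\gamma(a)$ on a window $|\gamma(z)-\gamma|\le\Delta$.

**Concentration.** Let $g$ be a centered complex Gaussian vector with covariance $N^{-1}\eta_z^2(H_N+\omega_N)^{-1}$, where $\omega_N$ is fixed by $\mathbb E\|g\|^2=1$. By Eq. (S1), uniformly on the window,

$$\omega_N\to\omega,\qquad\mathbb E\langle g|\mathrm{Op}(a)|g\rangle\to I_a/I_1 .$$

The covariance has norm $O(1/N)$. By Bernstein's inequality, any fixed deviation of $\langle g|\mathrm{Op}(a)|g\rangle$ from its mean has probability at most $e^{-c'N}$. Also, $|\|g\|^2-1|\le N^{-1/3}$ with probability tending to one. Given such a norm, the law of $g/\|g\|$ differs from the law (S9) by a factor $e^{O(N^{2/3})}$.

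There are $N$ eigenpairs in total. The expected number in the window that violate Eq. (8) is therefore at most $K_\eta N^3e^{O(N^{2/3})-c'N}$. This proves the first claim.

**Number of resonances.** By Sec. S1, $M$ converges in $*$-moments. The eigenvalue distribution of $M+\eta G$ then converges, and the limit has a strictly positive density on the open set where the limiting operator satisfies $\operatorname{tr}|M-z|^{-2}>\eta^{-2}$, with normalized trace [19]. On the circle $\gamma(z)=\gamma$ this trace is $e^\gamma I_1(0^+)=\infty$. ∎

### S5. Proof of Theorem 3

A *$\delta$-cycle* is a periodic sequence of points $x_t$ with $\operatorname{dist}(Tx_t,x_{t+1})\le\delta$. For a finite collection of cycles, let $P$ be the shift $|t\rangle\mapsto|t+1\rangle$ on the space spanned by their sites. A function $a$ acts on this space by multiplication with $a(x_t)$.

The first step embeds long cycles into the quantum map. The averaging in its proof is a form of Berg's technique [20].

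**Lemma 3.** *Given $\epsilon>0$ and a finite set $\mathcal F$ of real continuous functions, there is $\delta>0$ with the following property. For any collection of $\delta$-cycles of total length $o(N)$, and for large $N$, there is an isometry $J$ into $\mathbb C^N$ with*

$$\|UJ-JP\|\le\epsilon,\qquad\|\mathrm{Op}(a)J-Ja\|\le\epsilon\quad(a\in\mathcal F).$$

*Proof.* Fix an integer $k>16/\epsilon^2$ and then a small $\beta>0$. Below, $0\le s,s'<k$.

Choose a finite $\delta$-net of nonperiodic points, and for each site a net point $y_t$ within $\delta$ of $x_t$. For small $\delta$ we have $|a(T^sy_{t-s})-a(x_t)|\le\beta$ for all $a\in\mathcal F$. For each net point $y$ choose a real continuous $g_y$ with $g_y(T^sy)=\delta_{s0}$.

Consider the operator $\sum_f(\mathrm{Op}(f)-f(y))^2$, where $f$ runs over the functions $a\circ T^s$ and $g_y\circ T^s$. By Eq. (1), its eigenvalue distribution converges to the law of $\sum_f(f-f(y))^2$ under $m$. Its spectral subspace below $\beta^2$ thus has dimension at least $cN$, with $c>0$.

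For each site $t$ in turn, choose a unit vector $\chi_t$ in the subspace belonging to $y_t$. We require the spaces

$$\operatorname{span}\{U^s\chi_t,\ \mathrm{Op}(a)U^s\chi_t:\ s<k,\ a\in\mathcal F\}$$

to be orthogonal for different $t$. This imposes only $o(N)$ linear conditions, so it can be done. Equation (1) gives

$$\big\|[\mathrm{Op}(a)-a(T^sy_t)]\,U^s\chi_t\big\|\le\beta+o(1).$$

Inserting $\mathrm{Op}(g_{y_t})$ gives $|\langle U^s\chi_t|U^{s'}\chi_t\rangle|\le2\beta+o(1)$ for $s\neq s'$.

Define $X|t\rangle=\chi_t$ and $J_0=k^{-1/2}\sum_sU^sXP^{-s}$. By the orthogonality between sites, the last two estimates hold in operator norm, so

$$\|J_0^\dagger J_0-1\|\le2k\beta+o(1),\qquad\|\mathrm{Op}(a)J_0-J_0a\|\le2\sqrt k\,\beta+o(1).$$

The sum in $UJ_0-J_0P$ telescopes and has norm at most $2/\sqrt k<\epsilon/2$. For small $\beta$, the isometry $J=J_0(J_0^\dagger J_0)^{-1/2}$ has the required properties. ∎

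Fix $\epsilon$ and a finite set $\mathcal F$ of real functions bounded by $1$ that contains $1$ and $\sqrt R$. Take $\delta$ from Lemma 3 and put $n=\lceil(\ln N)^2\rceil$.

**The cycles.** Since $T$ preserves area and the torus is connected, $T$ is chain transitive. By compactness, any two points are joined by a $\delta$-pseudo-orbit whose length is bounded in terms of $\delta$. We call it a connector.

The rates $\gamma_\mp$ are attained by ergodic measures. Choose typical points $p_\mp$ for these measures. There is $c>0$ such that, for all $\gamma\in\Gamma$ and $t\ge0$,

$$e^{S_{-t}(p_-)}+e^{S_t(p_+)}\le Ke^{-2ct}.\tag{S10}$$

For a point $x$ and an integer $\ell$, form a *long cycle* by joining the three orbit segments

$$(T^{-n}p_-,\dots,p_-),\qquad(x,\dots,T^\ell x),\qquad(p_+,\dots,T^{qn}p_+)$$

cyclically by connectors. On any cycle, all eigenvalues of $M_0=P\sqrt R$ have decay rate equal to the mean of $-\ln R$ along that cycle. We fix $q$ so large that, for the long cycles and large $n$, this mean lies above $\Gamma$.

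Now let $\gamma(z)\in\Gamma$. Cut the long cycle just before $T^{-n}p_-$, label the site $x$ by $t=0$, and solve

$$z\,\phi_{t+1}=\sqrt{R(x_t)}\,\phi_t,\qquad\phi_0=1.$$

Single-orbit quasimodes of this kind are familiar from Ref. [3]. The solution $\phi^{x,z}$ has $|\phi_t|^2=e^{S_t(x)}$ for $0\le t\le\ell$. By Eq. (S10), its weight on all other sites is at most $K_\delta(1+e^{S_\ell(x)})$, with $K_\delta$ independent of $x$, $\ell$, and $n$. The eigenvalue equation fails only at the cut, by $O(e^{-cn})$.

Take $\ell\ge K_\delta/\epsilon$. Partition the torus into small cells $A_i$, choose points $x_i\in A_i$, and use one long cycle for each $x_i$. For a conditionally invariant $\mu_z$ set

$$\phi^z\propto\bigoplus_i\sqrt{\mu_z(A_i)}\;\phi^{x_i,z},\qquad\|\phi^z\|=1 .$$

Conditional invariance gives $\mu_z(e^{S_t}a\circ T^t)=\mu_z(a)$. For sufficiently small cells, each time $0\le t\le\ell$ therefore contributes $\mu_z(a)$, up to $\epsilon$, to the unnormalized expectation of $a\in\mathcal F$. All other sites together contribute at most $3K_\delta$. Hence

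$$\langle\phi^z|a|\phi^z\rangle=\mu_z(a)+O(\epsilon),\qquad\|(M_0-z)\phi^z\|\le Ke^{-cn}.\tag{S11}$$

These bounds are uniform in $z$ and $\mu_z$, and the cycles depend on neither.

We also add finitely many *short cycles* of $N$-independent length. Each joins a segment of the orbit of $p_-$ to one of $p_+$. The lengths are chosen so that their decay rates are $\epsilon$-dense in $\Gamma$.

**Construction of $\tilde M$.** Apply Lemma 3 to all the cycles. With $Q=1-JJ^\dagger$, put

$$M_1=JM_0J^\dagger+QMQ .$$

Both $MJ-JM_0$ and $M^\dagger J-JM_0^\dagger$ have norm at most $2\epsilon+o(1)$. So $M_1-M$ has norm at most $4\epsilon+o(1)$, and its rank is $O(n)$.

By Theorem 1.1 of Ref. [21], for $0<\theta<1$ any matrix $A$ of size at most $N$ is within $\theta\|A\|$ of a matrix with eigenvector condition number at most $4N^{3/2}(1+1/\theta)$. Apply this to the block $QMQ$ with $\theta=e^{-(\ln N)^{3/2}}$. All blocks are now diagonalizable. Shift their eigenvalues, by a perturbation of norm below $e^{-N}$ that keeps the eigenvectors, so that the spectrum becomes simple. This defines $\tilde M$.

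**Construction of $M'$.** Let $\mathcal K$ be the image under $J$ of the long cycles. Both $\mathcal K$ and $\mathcal K^\perp$ are invariant under $\tilde M$. All eigenvalues with decay rate in $\Gamma$ belong to $\mathcal K^\perp$.

Let $v_z$ be the unit eigenvectors in $\mathcal K^\perp$. The short cycles have $N$-independent condition numbers. So the coefficients of a unit vector in the basis $v_z$ have $\ell^2$ norm at most $KN^{3/2}/\theta$.

Define $\Phi v_z=N\,J\phi^z$ if $\gamma(z)\in\Gamma$. Let $\Phi$ vanish on the other $v_z$ and on $\mathcal K$. Then $\Phi^2=\Phi\tilde M\Phi=0$, and

$$M'=(1+\Phi)\,\tilde M\,(1+\Phi)^{-1}=\tilde M+\Phi\tilde M-\tilde M\Phi$$

has the same spectrum as $\tilde M$. The difference $M'-\tilde M$ maps $v_z$ to $N(z-\tilde M)J\phi^z$ if $\gamma(z)\in\Gamma$, and it vanishes on the other $v_z$ and on $\mathcal K$. By Eq. (S11),

$$\|M'-\tilde M\|\le KN^3\,e^{(\ln N)^{3/2}-c(\ln N)^2}=O(N^{-\infty}).$$

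The resonance state of $M'$ at $z$ is $v_z+NJ\phi^z$. After normalization it equals $J\phi^z+O(1/N)$. By Lemma 3 and Eq. (S11), its expectation of $\mathrm{Op}(a)$ is $\mu_z(a)+O(\epsilon)$ for all $a\in\mathcal F$.

Finally, let $\epsilon\to0$ and let $\mathcal F$ increase to a dense subset of the unit ball. We do this so slowly with $N$ that all constants depending on $(\epsilon,\mathcal F)$ stay below $\sqrt{\ln N}$. The exponent $c$ does not depend on them. This gives (a) and (b). ∎
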